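\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\Eth}{e_{\rm th}}
\newcommand{\hEth}{\hat e_{\rm th}}
\newcommand{\Emech}{e_{\rm mech}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Non-acoustic chain]{A short proof of energy diffusion in a non-acoustic chain}
\author{Claude}
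\date{Autonomous unpublished manuscript}

\begin{abstract}
{\em Komorowski and Olla proved that energy diffuses in a harmonic chain with zero sound speed and a noise that conserves energy and momentum. The temperature solves a heat equation, with a source fed by a damped beam equation. We give a short proof of their theorem, including the limit of the Wigner distributions. It rests on Duhamel's formula for a $2\times2$ covariance matrix and on one exact energy identity. It needs a weaker hypothesis on the initial data and gives the energy profile at every fixed time. We also correct a numerical factor in the diffusivity.}
\end{abstract}

\maketitle

\section{Introduction}

One dimensional chains that conserve momentum usually conduct heat anomalously, see \cite{LLP}. For harmonic chains with a conservative noise and a non-zero sound speed this is a theorem: the thermal energy follows a fractional heat equation \cite{JKO,KO1}. Komorowski and Olla \cite{KO} showed that normal diffusion is restored when the potential energy depends only on the curvature of the chain, so that the sound speed vanishes. In the diffusive scaling the curvature $\kappa$ and the momentum $p$ then solve the damped beam equations
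\begin{equation}\label{beam}
\partial_t\kappa=-\partial_y^2p,\qquad
\partial_tp=\al\,\partial_y^2\kappa+3\ga\,\partial_y^2p,
\end{equation}
and the thermal energy solves
\begin{equation}\label{heat}
\partial_t\Eth=\hat c\,\partial_y^2\Eth+3\ga(\partial_yp)^2 .
\end{equation}
Here $\al$ is the stiffness of the chain and $\ga$ is the strength of the noise. They also found the limit of the Wigner distributions. In that limit the thermal energy is spread evenly over the wave numbers and the mechanical energy sits at wave number zero.

The proof in \cite{KO}, the only one known to us, extends the Laplace transform method of \cite{JKO}. It inverts a $4\times4$ matrix whose determinant degenerates at small wave numbers, derives eight equations for projections of the solution, and expands their coefficients on two scales. The Laplace transform is also the tool of \cite{KOS} and of the recent paper \cite{KOS2}, which treat velocity flips. For a pinned chain in which all modes are damped at the same rate, Lu and Wang \cite{LW} obtain the weak form of the heat equation from the Wigner equations. The difficulty in the present model is that the damping rate vanishes at wave number zero, exactly where the mechanical energy concentrates.

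In this article we prove Theorems 3.1, 3.2 and 5.1 of \cite{KO}, stated below under the same numbers, by a direct argument. The mean of the configuration is explicit, so only the covariance has to be studied. This takes three steps.
\begin{enumerate}
\item The noise feeds the mode $k$ at a rate $O(k^2)$, by conservation of energy, and this mode is damped at a rate of order $k^2$. Hence the covariance is bounded, up to a vanishing remnant of the initial data. In particular it cannot concentrate at $k=0$.
\item A weak limit of the covariance solves the stationary equation. The bounded solutions of that equation are multiples of the identity matrix that do not depend on $k$.
\item Adding a multiple of the current to the energy gives an exact balance law with bounded coefficients. Its limit is \eqref{heat}.
\end{enumerate}
The coefficients in the last step are bounded because the sound speed is zero.

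The ingredients have precedents. The closed equations for the Wigner functions come from \cite{BOS,JKO}, and the splitting into mean and fluctuation is used in \cite{KO1,KO,KOS}. Lukkarinen \cite{L} applied Duhamel's formula around the damped dynamics to the covariance of a chain with velocity flips. Step (2) ends with the usual Dirichlet form argument of kinetic theory. Step (3) is a fluctuation--dissipation decomposition in the spirit of \cite{BO}, with a corrector that depends on the scaling parameter as in Mellet's moments method \cite{M}. Our contribution is to observe that the bound in step (1) lets these elementary tools replace the whole asymptotic analysis. No result of the papers just cited is used in the proof.

Our statements are slightly stronger than those of \cite{KO}. We weaken the assumption on the initial energy spectrum, and the energy profile converges without averaging in time. Two formulas of \cite{KO} need correcting: one term of $\hat c$ is too small there by a factor $4$ (Remark \ref{rem-c}), and the norm on test functions is misprinted (Section \ref{sec-not}).

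Sections \ref{sec-dyn}--\ref{sec-wig} contain the model, the results and the equation for the covariance. In Section \ref{sec-main} we deduce the main theorems from Propositions \ref{prop-mean}--\ref{prop-id}, which are proved in Sections \ref{sec-mean}--\ref{sec-id}. Theorem \ref{thm-prof} is proved in Section \ref{sec-prof}.

\section{The dynamics}\label{sec-dyn}

\subsection{The chain and the noise}

The site $x\in\Z$ carries a curvature $\fk_x\in\R$, a momentum $\fp_x\in\R$ and the energy $\fe_x:=\frac12(\fp_x^2+\al\fk_x^2)$. Given $\al,\ga>0$ and independent standard Brownian motions $(w_z)_{z\in\Z}$, the evolution is
\begin{equation}\label{sde}
\begin{split}
d\fk_x&=-\Delta\fp_x\,dt,\\
d\fp_x&=\Big[\al\Delta\fk_x-\frac\ga2(\beta*\fp)_x\Big]dt
+\sqrt\ga\sum_z(Y_z\fp)_x\,dw_z .
\end{split}
\end{equation}
Here $\Delta f_x=f_{x+1}+f_{x-1}-2f_x$, and the non-zero terms of $\beta$ are $\beta_0=6$, $\beta_{\pm1}=-2$, $\beta_{\pm2}=-1$. The sequence $Y_z\fp$ vanishes outside the sites $z-1,z,z+1$, where its values are, in this order,
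$$
\fp_z-\fp_{z+1},\qquad \fp_{z+1}-\fp_{z-1},\qquad \fp_{z-1}-\fp_z .
$$
Each $Y_z$ is skew-symmetric on $\ell^2$, and $\sum_zY_z^2\fp=-\beta*\fp$. Thus \eqref{sde} is a linear equation in $\ell^2$ with bounded coefficients. It has a unique solution for square integrable initial data \cite[Chapter 7]{DZ}. The same two properties and It\^o's formula show that $\sum_x\fe_x(t)$ is almost surely constant.

\subsection{Initial data}

For $\eps\in(0,1]$ the initial configuration has law $\mu_\eps$ and is independent of the noise. We write $\E_\eps$ for the expectation over both. We assume that
\begin{equation}\label{A1}
\sup_{\eps}\ \eps\sum_x\E_\eps\fe_x(0)<+\infty,
\end{equation}
and that there are $\kappa_0,p_0,e_0\in C_0^\infty(\R)$ with
\begin{gather}
\E_\eps\fk_x(0)=\kappa_0(\eps x),\qquad \E_\eps\fp_x(0)=p_0(\eps x),\label{A2}\\
\lim_{\eps\to0+}\eps\sum_xG(\eps x)\E_\eps\fe_x(0)=\int_\R G(y)e_0(y)dy,
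\qquad G\in C_0^\infty(\R).\label{A3}
\end{gather}
Let $\T=\R/\Z$, identified with $[-1/2,1/2)$, and put $\hat f(k):=\sum_xf_xe^{-2\pi ikx}$. The energy spectrum of the initial fluctuations is
$$
\cE_\eps(k):=\frac12\E_\eps\big|\hat\fp(0,k)-\E_\eps\hat\fp(0,k)\big|^2
+\frac\al2\E_\eps\big|\hat\fk(0,k)-\E_\eps\hat\fk(0,k)\big|^2 .
$$
Our last assumption is that it puts no energy on macroscopic wavelengths:
\begin{equation}\label{A4}
\lim_{\eps\to0+}\eps\int_{|k|\le L\eps}\cE_\eps(k)dk=0\qquad\text{for every }L>0 .
\end{equation}

\begin{remark}
The hypotheses of \cite{KO} include \eqref{A1}--\eqref{A3} and the bound $\sup_\eps\int_\T(\eps\cE_\eps)^qdk<+\infty$ for some $q>1$. By H\"older's inequality the expression in \eqref{A4} is then $O((L\eps)^{1-1/q})$. So all initial data allowed in \cite{KO} are allowed here.
\end{remark}

\section{Formulation of the main results}

Let $(\kappa,p)$ solve \eqref{beam} with initial data $(\kappa_0,p_0)$, and set
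$$
\Emech:=\tfrac12(p^2+\al\kappa^2).
$$
Let $\Eth$ solve \eqref{heat} with $\Eth(0,\cdot)=e_0-\Emech(0,\cdot)$ and
\begin{equation}\label{hatc}
\hat c:=\frac{2(\sqrt3-1)\al}{\sqrt3\,\ga}+3\ga .
\end{equation}
In both cases we mean the solution given by the Fourier transform in $y$. It is a Schwartz function of $y$.

\begin{thm}\label{thm-prof}
Assume \eqref{A1} and \eqref{A2}. For all $t\ge0$ and $G\in C_0^\infty(\R)$,
$$
\lim_{\eps\to0+}\eps\sum_xG(\eps x)\,\E_\eps(\fk_x,\fp_x)\Big(\frac t{\eps^2}\Big)
=\int_\R G(y)\,(\kappa,p)(t,y)dy .
$$
\end{thm}

\begin{thm}\label{thm-en}
Assume \eqref{A1}--\eqref{A4}. For all $t\ge0$ and $G\in C_0^\infty(\R)$,
$$
\lim_{\eps\to0+}\eps\sum_xG(\eps x)\,\E_\eps\fe_x\Big(\frac t{\eps^2}\Big)
=\int_\R G(y)\,(\Eth+\Emech)(t,y)dy .
$$
\end{thm}

The version stated in \cite{KO} is integrated in time against a function $G\in C_0^\infty([0,+\infty)\times\R)$. It follows by conservation of energy and dominated convergence.

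\begin{remark}\label{rem-c}
In \cite{KO} (we refer to the arXiv version) the first term of $\hat c$ is $(\sqrt3-1)\al/(2\sqrt3\ga)$, a quarter of ours. Both arguments express this term by the same integral \eqref{I1}, which is quadratic in the dispersion relation $\om$. That paper takes $\om(k)=2\sqrt\al\sin^2(\pi k)$. The symbol of $-\Delta$ is $4\sin^2(\pi k)$, however, so the dynamics \eqref{sde} has $\om(k)=4\sqrt\al\sin^2(\pi k)$. This is also the value consistent with \eqref{beam}.
\end{remark}

\section{Some basic notation}\label{sec-not}

Most functions below depend on $(t,\eta,k)\in X:=[0,+\infty)\times\R\times\T$. We set
$$
\fs(k):=\sin(\pi k),\qquad k_\pm:=k\pm\frac{\eps\eta}2,\qquad
\sigma:=\big(\fs^2(k_+)+\fs^2(k_-)\big)^{1/2},
$$
and abbreviate $f(k_\pm)$ to $f_\pm$. The null set where $\sigma=0$ is ignored. A star denotes the conjugate transpose, and $|\cdot|$ is the Euclidean or the operator norm. We write $f\preceq g$ if $f\le Kg$ with $K$ independent of $\eps$ and of all the variables. We say that $f_\eps\to f$ {\em boundedly} if $f_\eps\to f$ a.e.\ and, on each compact subset of $X$, the $f_\eps$ are uniformly bounded for small $\eps$.

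For a function of $y\in\R$ we put $\hat J(\eta):=\int_\R e^{-2\pi i\eta y}J(y)dy$. Consider the smooth functions $J(y,k)$ on $\R\times\T$ that decay rapidly in $y$ with all their derivatives. Their completion in the norm
$$
\|J\|_\cA:=\int_\R\sup_k|\hat J(\eta,k)|\,d\eta
$$
is denoted by $\cA$. This is the norm of \cite{JKO}. In \cite{KO} it is printed with $\int_\T dk$ in place of $\sup_k$. The supremum must be meant, since otherwise the limit, which contains $\delta_0(dk)$, would not belong to the dual space.

\section{Wigner functions and their evolution}\label{sec-wig}

\subsection{Wigner functions}

The microscopic and macroscopic wave functions are
$$
\psi_x(t):=(\sqrt\al\,\fk_x+i\fp_x)(t/\eps^2),\qquad \phi:=\sqrt\al\,\kappa+ip .
$$
As in \cite{KO}, let
\begin{align*}
\widehat W_{\eps,+}(t,\eta,k)&:=\frac\eps2\E_\eps\big[\hat\psi(t,k_+)\hat\psi^*(t,k_-)\big],\\
\widehat Y_{\eps,+}(t,\eta,k)&:=\frac\eps2\E_\eps\big[\hat\psi(t,k_+)\hat\psi(t,-k_-)\big],
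\end{align*}
and
$$
\widehat W_{\eps,-}(t,\eta,k):=\widehat W_{\eps,+}(t,\eta,-k),\qquad
\widehat Y_{\eps,-}(t,\eta,k):=\widehat Y^*_{\eps,+}(t,-\eta,k).
$$
The Wigner function $W_{\eps,\pm}$ acts on $J\in L^1([0,+\infty);\cA)$ by $\int_X\widehat W_{\eps,\pm}\hat J^*$, and $Y_{\eps,\pm}$ acts in the same way. A measure acts by integrating $J^*$.

\begin{thm}\label{thm-wig}
Assume \eqref{A1}--\eqref{A4}. As $\eps\to0+$,
\begin{align*}
W_{\eps,\pm}&\to \Eth(t,y)\,dy\,dk+\Emech(t,y)\,dy\,\delta_0(dk),\\
Y_{\eps,+}&\to\tfrac12\phi^2(t,y)\,dy\,\delta_0(dk),\\
Y_{\eps,-}&\to\tfrac12(\phi^*)^2(t,y)\,dy\,\delta_0(dk),
\end{align*}
$*$-weakly in the dual of $L^1([0,+\infty);\cA)$.
\end{thm}

We collect the four functions in one matrix. Let $\xi_x:=(\sqrt\al\,\fk_x,\fp_x)^T$, $\Phi:=(\sqrt\al\,\kappa,p)^T$ and
$$
M_\eps(t,\eta,k):=\eps\,\E_\eps\big[\hat\xi(t/\eps^2,k_+)\,\hat\xi^*(t/\eps^2,k_-)\big].
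$$
Since $\xi_x$ is real, with $v:=(1,i)^T$ and $\bar v:=(1,-i)^T$ we have
\begin{equation}\label{dict}
\begin{aligned}
\widehat W_{\eps,+}&=\tfrac12v^TM_\eps\bar v,&\qquad
\widehat Y_{\eps,+}&=\tfrac12v^TM_\eps v,\\
\widehat W_{\eps,-}&=\tfrac12\bar v^TM_\eps v,&
\widehat Y_{\eps,-}&=\tfrac12\bar v^TM_\eps\bar v .
\end{aligned}
\end{equation}
Parseval's identity gives
\begin{equation}\label{marg}
\frac12\int_\T\tr M_\eps(t,\eta,k)\,dk=\eps\sum_xe^{-2\pi i\eps\eta x}\,\E_\eps\fe_x(t/\eps^2).
\end{equation}
Define $N_\eps$ and $C_\eps$ in the same way as $M_\eps$, with $\xi$ replaced by $\E_\eps\xi$ and by $\xi-\E_\eps\xi$ respectively. Then $M_\eps=N_\eps+C_\eps$. The Cauchy--Schwarz inequality, conservation of energy and \eqref{A1} yield
\begin{equation}\label{L1}
\int_\T\big(|M_\eps|+|N_\eps|+|C_\eps|\big)dk\preceq1 .
\end{equation}

\subsection{The drift}

In Fourier variables the drift of $\hat\xi(k)$ is $B(k)\hat\xi(k)$, where
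$$
B:=\begin{bmatrix}0&\om\\-\om&-\rho\end{bmatrix},\qquad
\om:=4\sqrt\al\,\fs^2,\qquad
\rho:=\frac\ga2\hat\beta=4\ga\,\fs^2\,(2+\cos2\pi k).
$$
Thus $B=\fs^2B_0$, where $B_0(k)$ is real and continuous on $\T$, with positive determinant and negative trace. By compactness its eigenvalues have real parts at most $-2c_0$, for some $c_0>0$. Putting $B_0$ in triangular form by a unitary matrix gives $|e^{uB_0}|\le(1+u|B_0|)e^{-2c_0u}$. Hence
\begin{equation}\label{decay}
|e^{uB(k)}|\preceq e^{-c_0u\,\fs^2(k)},\qquad u\ge0 .
\end{equation}

\subsection{The equation for the covariance}

Inserting $\fp_x=\int_\T e^{2\pi ik'x}\hat\fp(k')dk'$ in the definition of $Y_z$ we get
$$
\widehat{Y_z\fp}(k)=i\int_\T e^{2\pi iz(k'-k)}r(k,k')\hat\fp(k')dk',
$$
with the symmetric kernel
\begin{equation}\label{r}
\begin{split}
r(k,k')&:=2\big[\sin2\pi k+\sin2\pi k'-\sin2\pi(k+k')\big]\\
&\phantom{:}=8\,\fs(k)\,\fs(k')\,\fs(k+k').
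\end{split}
\end{equation}
Since $\int_\T\fs^2(k')\fs^2(k+k')dk'=(2+\cos2\pi k)/8$, we have
\begin{equation}\label{fd}
\ga\int_\T r^2(k,k')dk'=2\rho(k).
\end{equation}
Define
$$
\cR_\eps f(k):=\ga\int_\T r(k_+,k'_+)\,r(k_-,k'_-)f(k')dk',
$$
and let $\cR_0$ be the operator with kernel $\ga r^2(k,k')$. By Parseval's identity in the variable $z$,
$$
\ga\sum_z\widehat{Y_z\fp}(k_+)\big(\widehat{Y_z\fp}(k_-)\big)^*
=\cR_\eps\big(\hat\fp_+\hat\fp_-^*\big)(k).
$$
Write $P:={\rm diag}(0,1)$ and denote matrix entries by superscripts. It\^o's formula now gives
$$
\eps^2\partial_tM_\eps=B_+M_\eps+M_\eps B_-^T+(\cR_\eps M_\eps^{22})P .
$$
This holds in $L^1(\T)$ for each $\eta$. Indeed, $\xi\mapsto\hat\xi_+\hat\xi_-^*$ is a bounded quadratic map from $\ell^2$ to $L^1(\T)$, and the stochastic integral has mean zero because $\|\xi\|_{\ell^2}$ is conserved. The matrix $N_\eps$ satisfies the same equation without the last term. Subtracting, we obtain
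\begin{equation}\label{cov}
\eps^2\partial_tC_\eps=B_+C_\eps+C_\eps B_-^T+(\cR_\eps M_\eps^{22})P .
\end{equation}
The mean enters \eqref{cov} only through a source $S_\eps$:
\begin{equation}\label{source}
\cR_\eps M_\eps^{22}=\cR_\eps C_\eps^{22}+\eps^2S_\eps,\qquad
S_\eps:=\eps^{-2}\cR_\eps N_\eps^{22}.
\end{equation}

\section{Proof of Theorems \ref{thm-wig} and \ref{thm-en}}\label{sec-main}

The first proposition describes the mean.

\begin{prop}\label{prop-mean}
For all $t\ge0$, $\eta\in\R$ and $g\in C(\T)$,
$$
\lim_{\eps\to0+}\int_\T g(k)N_\eps(t,\eta,k)dk=g(0)\,\widehat{\Phi\Phi^T}(t,\eta).
$$
Moreover, $S_\eps\to16\ga\,\fs^4(k)\,\widehat{(\partial_yp)^2}(t,\eta)$ boundedly.
\end{prop}

The second one says that the covariance does not concentrate. Put $\nu_\eps:=\min(1,\eps/\sigma)$.

\begin{prop}\label{prop-comp}
We have
\begin{equation}\label{low}
\lim_{\eps\to0+}\ \sup_{t,\eta}\int_\T\nu_\eps|C_\eps|\,dk=0 .
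\end{equation}
Every sequence $\eps\to0+$ has a subsequence along which, for some matrix valued $C\in L^\infty(X)$,
\begin{equation}\label{weak}
\int_Xf_\eps C_\eps\to\int_XfC
\end{equation}
whenever $f_\eps\to f$ boundedly and the $f_\eps$ vanish outside a fixed compact set.
\end{prop}

The third one identifies the limit. Let $I$ be the $2\times2$ identity matrix and
$$
\theta_\eps(t,\eta):=\frac12\int_\T\tr C_\eps(t,\eta,k)\,dk .
$$

\begin{prop}\label{prop-id}
For any such subsequence $C=\hEth(t,\eta)I$ a.e. In addition, for every $t\ge0$, $\theta_\eps(t,\cdot)\to\hEth(t,\cdot)$ $*$-weakly in $L^\infty(\R)$.
\end{prop}

\subsection*{The end of the proof of the theorems}

The limits in Proposition \ref{prop-id} do not depend on the subsequence, so they hold as $\eps\to0+$. The three propositions and \eqref{L1} give
$$
\lim_{\eps\to0+}\int_XFM_\eps=\int_XF\,\hEth\,I
+\int_0^{+\infty}\!\!\int_\R F(t,\eta,0)\,\widehat{\Phi\Phi^T}(t,\eta)\,d\eta\,dt
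$$
for continuous $F$ with compact support. Both sides are continuous in the norm $\iint\sup_k|F|\,d\eta\,dt$, the left one uniformly in $\eps$ by \eqref{L1}. So the formula extends by density to $F=\hat J^*$ with $J\in L^1([0,+\infty);\cA)$. Theorem \ref{thm-wig} follows from \eqref{dict}, because $v^T\bar v=2$, $v^Tv=0$, $v^T\Phi=\phi$ and $|\phi|^2=2\Emech$.

By \eqref{marg},
$$
\eps\sum_xG(\eps x)\E_\eps\fe_x(t/\eps^2)
=\int_\R\hat G(-\eta)\Big[\theta_\eps(t,\eta)+\frac12\int_\T\tr N_\eps\,dk\Big]d\eta .
$$
By Propositions \ref{prop-mean} and \ref{prop-id} the right side tends to $\int_\R G\,(\Eth+\Emech)dy$. This is Theorem \ref{thm-en}. \qed

\section{Proof of Proposition \ref{prop-mean}}\label{sec-mean}

Let $m_\eps(t,h):=\eps\,\E_\eps\hat\xi(t/\eps^2,\eps h)$ for $h\in\R$. By \eqref{A2} and the Poisson summation formula,
$$
m_\eps(t,h)=e^{tB(\eps h)/\eps^2}\sum_{n\in\Z}\hat\Phi(0,h+n/\eps).
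$$
The matrix $B(\eps h)/\eps^2$ tends to $(\pi h)^2B_0(0)$, which is the symbol of the system \eqref{beam} written for $\Phi$. If $|h|\le3/(4\eps)$, then $|h+n/\eps|\ge|n|/(4\eps)$, so the terms with $n\ne0$ add up to $O(\eps^2)$. Using \eqref{decay} we get
\begin{equation}\label{m}
m_\eps(t,h)\to\hat\Phi(t,h),\qquad
|m_\eps(t,h)|\preceq(1+|h|)^{-2}\quad\text{for }|h|\le\frac3{4\eps}.
\end{equation}
Suppose that $\eps|\eta|\le1/2$ and put $h^\pm:=h\pm\eta/2$. The substitution $k=\eps h$ gives
$$
\int_\T gN_\eps\,dk=\int_{|h|\le1/(2\eps)}g(\eps h)\,m_\eps(t,h^+)\,m_\eps^*(t,h^-)\,dh .
$$
By \eqref{m} and dominated convergence this tends to
$$
g(0)\int_\R\hat\Phi(t,h^+)\hat\Phi^*(t,h^-)dh=g(0)\,\widehat{\Phi\Phi^T}(t,\eta).
$$

The source $S_\eps$ is the $(2,2)$ entry of the same integral, with $g(\eps h)$ replaced by $\ga\eps^{-2}r(k_+,\eps h^+)r(k_-,\eps h^-)$. By \eqref{r} this factor is $O(|h^+h^-|)$ and tends to $64\pi^2\ga\,\fs^4(k)h^+h^-$. The integrand is therefore dominated by a multiple of $(1+|h^+|)^{-1}(1+|h^-|)^{-1}$, whose integral is at most $2$. Hence $S_\eps$ converges boundedly to
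$$
16\ga\,\fs^4(k)\int_\R4\pi^2h^+h^-\,\hat p(t,h^+)\hat p^*(t,h^-)dh
=16\ga\,\fs^4(k)\,\widehat{(\partial_yp)^2}(t,\eta).
$$
This proves the proposition. \qed

\section{Proof of Proposition \ref{prop-comp}}\label{sec-comp}

Duhamel's formula for \eqref{cov} reads $C_\eps=U_\eps+V_\eps$, where
\begin{align*}
U_\eps(t)&:=e^{tB_+/\eps^2}\,C_\eps(0)\,e^{tB_-^T/\eps^2},\\
V_\eps(t)&:=\int_0^{t/\eps^2}e^{uB_+}Pe^{uB_-^T}\;\cR_\eps M_\eps^{22}(t-\eps^2u)\,du .
\end{align*}
By \eqref{r} and \eqref{L1} we have $|\cR_\eps M_\eps^{22}|\preceq|\fs_+\fs_-|\le\sigma^2$. Together with \eqref{decay} this gives the main estimate of the paper:
\begin{equation}\label{V}
|V_\eps|\preceq\sigma^2\int_0^{+\infty}e^{-c_0\sigma^2u}du\preceq1 .
\end{equation}

We turn to $U_\eps$. By \eqref{decay} and the Cauchy--Schwarz inequality,
\begin{equation}\label{U}
|U_\eps|\preceq e^{-c_0t\sigma^2/\eps^2}\,\eps\big[\cE_\eps(k_+)+\cE_\eps(k_-)\big].
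\end{equation}
Note that $\sigma\ge|\fs_\pm|$, and that $|\fs(k)|\ge|k|$ for $|k|\le1/2$. So for every $L>0$,
$$
\eps\int_\T\nu_\eps\,\cE_\eps(k_\pm)dk
\le\eps\int_{|k|\le L\eps}\cE_\eps\,dk+\frac\eps L\int_\T\cE_\eps\,dk .
$$
By \eqref{A4} and \eqref{A1} the left side tends to $0$, uniformly in $\eta$. The same is true of $\int_\T\nu_\eps dk\le2L\eps+1/L$. In view of \eqref{V} and \eqref{U}, this proves \eqref{low}. It also proves that $U_\eps\to0$ in $L^1$ of every compact subset of $X$, because
$$
e^{-c_0t\sigma^2/\eps^2}\preceq(1+t^{-1/2})\,\nu_\eps .
$$

By \eqref{V} we can choose a subsequence along which $V_\eps$ has a $*$-weak limit $C$ in $L^\infty(X)$. The functions $f_\eps$ in \eqref{weak} are uniformly bounded and converge in $L^1(X)$. Therefore $\int_Xf_\eps U_\eps\to0$ and $\int_Xf_\eps V_\eps\to\int_XfC$. \qed

\section{Proof of Proposition \ref{prop-id}}\label{sec-id}

\subsection{Local equilibrium}

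Insert \eqref{source} in \eqref{cov} and integrate against a smooth function $g$ with compact support in $\{t>0\}$. Move $\partial_t$ and $\cR_\eps$, whose kernel is symmetric, onto $g$. We have $\eps^2\partial_tg\to0$, $gB_\pm\to gB$, $\cR_\eps g\to\cR_0g$ and $\eps^2S_\eps\to0$, all boundedly. So \eqref{weak} gives
$$
BC+CB^T+(\cR_0C^{22})P=0\qquad\text{a.e. in }X .
$$
Put $\theta:=\cR_0C^{22}/(2\rho)$ and $Z:=C-\theta I$. Since $B+B^T=-2\rho P$, we have $BZ+ZB^T=0$. Hence $Z=e^{uB}Ze^{uB^T}$ for all $u\ge0$, and \eqref{decay} forces $Z=0$ for $k\ne0$.

Thus $C=\theta I$. In particular $\theta$ is bounded and $2\rho\theta=\cR_0\theta$. By \eqref{fd} and the symmetry of $r$, for a.e.\ $(t,\eta)$,
$$
0=\int_\T\theta^*(2\rho\theta-\cR_0\theta)dk
=\frac\ga2\int_{\T^2}r^2(k,k')\,|\theta(k)-\theta(k')|^2dk\,dk' .
$$
As $r\ne0$ a.e., $\theta$ does not depend on $k$. We have shown that
\begin{equation}\label{le}
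C=\theta(t,\eta)I .
\end{equation}

\subsection{The energy balance}

Let $j_\eps:=C_\eps^{21}-C_\eps^{12}$ and $n_\eps:=C_\eps^{21}+C_\eps^{12}$. The trace and the antisymmetric part of \eqref{cov} are
\begin{align*}
\eps^2\partial_t\tr C_\eps&=(\om_+-\om_-)j_\eps-(\rho_++\rho_-)C_\eps^{22}
+\cR_\eps C_\eps^{22}+\eps^2S_\eps,\\
\eps^2\partial_tj_\eps&=-(\om_+-\om_-)\tr C_\eps-\frac{\rho_++\rho_-}2\,j_\eps
-\frac{\rho_+-\rho_-}2\,n_\eps .
\end{align*}
Multiply the first equation by $1/2$ and the second by
$$
\chi_\eps:=\frac{\om_+-\om_-}{\rho_++\rho_-},
$$
and add them. The terms with $j_\eps$ on the right cancel. Integrating over $k$ and using the symmetry of $\cR_\eps$, we obtain the exact identity
\begin{equation}\label{bal}
\begin{split}
\partial_t\Big(\theta_\eps+\int_\T\chi_\eps j_\eps\,dk\Big)
={}&-\int_\T\big(a_\eps\tr C_\eps+b_\eps n_\eps+d_\eps C_\eps^{22}\big)dk\\
&+\frac12\int_\T S_\eps\,dk .
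\end{split}
\end{equation}
Its coefficients are
$$
a_\eps:=\frac{\chi_\eps(\om_+-\om_-)}{\eps^2},\qquad
b_\eps:=\frac{\chi_\eps(\rho_+-\rho_-)}{2\eps^2}
$$
and, by \eqref{fd},
$$
d_\eps:=\frac{\rho_++\rho_--\cR_\eps1}{2\eps^2}
=\frac\ga{4\eps^2}\int_\T\big[r(k_+,k'_+)-r(k_-,k'_-)\big]^2dk' .
$$

We have $\rho_++\rho_-\ge4\ga\sigma^2$. Both $\om$ and $\rho$ are polynomials in $\fs^2$, so
$$
|\om_+-\om_-|+|\rho_+-\rho_-|\preceq|\fs_+^2-\fs_-^2|
\preceq\min\big(\sigma^2,\eps|\eta|\sigma\big).
$$
Since $r$ is smooth, it follows that
\begin{equation}\label{coef}
|\chi_\eps|\preceq(1+|\eta|)\,\nu_\eps,\qquad
|a_\eps|+|b_\eps|+|d_\eps|\preceq\eta^2 .
\end{equation}
Consequently $a_\eps$, $b_\eps$ and $d_\eps$ converge boundedly to
$$
a:=\frac{\eta^2(\om')^2}{2\rho},\qquad
b:=\frac{\eta^2\om'\rho'}{4\rho},\qquad
d:=\frac{\ga\eta^2}4\int_\T(\partial_kr+\partial_{k'}r)^2dk' .
$$

By \eqref{le}, only the integral of $2a+d$ will matter. Using $\int_\T(2+\cos2\pi k)^{-1}dk=1/\sqrt3$ we find
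\begin{equation}\label{I1}
\frac1{4\pi^2}\int_\T\frac{(\om')^2}\rho\,dk
=\frac{2\al}\ga\int_\T\frac{1+\cos2\pi k}{2+\cos2\pi k}\,dk
=\frac{2\al}\ga\Big(1-\frac1{\sqrt3}\Big).
\end{equation}
Furthermore,
$$
\partial_kr+\partial_{k'}r=4\pi\big[\cos2\pi k+\cos2\pi k'-2\cos2\pi(k+k')\big],
$$
and the square of this function has integral $48\pi^2$ over $\T^2$. Therefore
\begin{equation}\label{I2}
\int_\T(2a+d)\,dk=\hat c\,(2\pi\eta)^2 .
\end{equation}

\subsection{Passage to the limit}

Fix $t\ge0$. Multiply \eqref{bal} by a function $G(\eta)$ in $C_0^\infty(\R)$ and integrate over $[0,t]\times\R$. We take the limit of each term.

The two boundary terms containing $\chi_\eps j_\eps$ tend to $0$, by \eqref{coef} and \eqref{low}.

By Parseval's identity, as in \eqref{marg}, $\theta_\eps(0,\cdot)$ is the Fourier transform of the measure
$$
\eps\sum_x\big[\E_\eps\fe_x(0)-\Emech(0,\eps x)\big]\delta_{\eps x}.
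$$
By \eqref{A1}--\eqref{A3} these measures have bounded mass and converge vaguely to $\Eth(0,y)dy$. Since $\hat G$ vanishes at infinity, $\int_\R G\,\theta_\eps(0,\cdot)\to\int_\R G\,\hEth(0,\cdot)$.

To the first integral on the right of \eqref{bal} we apply \eqref{weak}, \eqref{le} and \eqref{I2}. To the second we apply Proposition \ref{prop-mean} and $\int_\T\fs^4dk=3/8$. The result is
\begin{equation}\label{fixed}
\int_\R G(\eta)\theta_\eps(t,\eta)d\eta\to\int_\R G(\eta)\Theta(t,\eta)d\eta,
\end{equation}
where
$$
\Theta(t,\eta):=\hEth(0,\eta)+\int_0^t\Big[-\hat c\,(2\pi\eta)^2\theta(u,\eta)
+3\ga\,\widehat{(\partial_yp)^2}(u,\eta)\Big]du .
$$

The functions $\theta_\eps$ are uniformly bounded by \eqref{L1}, so \eqref{fixed} shows that they converge to $\Theta$ as distributions in $(t,\eta)$. By \eqref{weak} and \eqref{le} they also converge to $\theta$. Hence $\theta=\Theta$ a.e. For a.e.\ $\eta$ the function $\Theta(\cdot,\eta)$ therefore solves the Fourier transform of \eqref{heat}, a linear ordinary differential equation, with initial value $\hEth(0,\eta)$. So $\Theta(t,\eta)=\hEth(t,\eta)$ for all $t$ and a.e.\ $\eta$. Finally, \eqref{fixed} extends to all $G\in L^1(\R)$ by the uniform bound on $\theta_\eps$. \qed

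\section{Proof of Theorem \ref{thm-prof}}\label{sec-prof}

By Fourier inversion,
$$
\E_\eps\xi_x(t/\eps^2)=\int_{|h|\le1/(2\eps)}e^{2\pi i\eps xh}\,m_\eps(t,h)\,dh .
$$
The proof of \eqref{m} used only \eqref{A1} and \eqref{A2}. From \eqref{m} and dominated convergence we get
$$
\sup_x\big|\E_\eps\xi_x(t/\eps^2)-\Phi(t,\eps x)\big|\to0 .
$$
The theorem follows by convergence of Riemann sums. \qed

\begin{thebibliography}{99}

\bibitem{BO} G. Basile, S. Olla, {\em Energy diffusion in harmonic system with conservative noise}, J. Stat. Phys. 155 (2014); arXiv:1307.0094.

\bibitem{BOS} G. Basile, S. Olla, H. Spohn, {\em Energy transport in stochastically perturbed lattice dynamics}, Arch. Ration. Mech. Anal. 195 (2010).

\bibitem{DZ} G. Da Prato, J. Zabczyk, {\em Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{JKO} M. Jara, T. Komorowski, S. Olla, {\em Superdiffusion of energy in a chain of harmonic oscillators with noise}, Comm. Math. Phys. 339 (2015); arXiv:1402.2988.

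\bibitem{KO1} T. Komorowski, S. Olla, {\em Ballistic and superdiffusive scales in the macroscopic evolution of a chain of oscillators}, Nonlinearity 29 (2016); arXiv:1506.06465.

\bibitem{KO} T. Komorowski, S. Olla, {\em Diffusive propagation of energy in a non-acoustic chain}, arXiv:1601.02123 (2016).

\bibitem{KOS} T. Komorowski, S. Olla, M. Simon, {\em Macroscopic evolution of mechanical and thermal energy in a harmonic chain with random flip of velocities}, Kinet. Relat. Models 11 (2018); arXiv:1609.02413.

\bibitem{KOS2} T. Komorowski, S. Olla, M. Simon, {\em The hydrodynamic limit for the energy transport in a stochastically perturbed harmonic chain of oscillators}, arXiv:2609.11229 (2026).

\bibitem{LLP} S. Lepri, R. Livi, A. Politi, {\em Thermal conduction in classical low-dimensional lattices}, Phys. Rep. 377 (2003).

\bibitem{LW} Y. Lu, W. Wang, {\em Energy diffusion in a pinned harmonic chain with free boundary condition and interactions of increasing range}, arXiv:2609.08138 (2026).

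\bibitem{L} J. Lukkarinen, {\em Thermalization in harmonic particle chains with velocity flips}, J. Stat. Phys. 155 (2014); arXiv:1308.4901.

\bibitem{M} A. Mellet, {\em Fractional diffusion limit for collisional kinetic equations: a moments method}, Indiana Univ. Math. J. 59 (2010); arXiv:0910.1570.

\end{thebibliography}

\end{document}
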